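\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf E\,}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{\bf On the Spectrum of Products of Random Matrices\\ under the Lindeberg Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $W=X_1\cdots X_m$, where the $n\times n$ matrices $X_\nu$ have independent centered entries of variance $1/n$, not necessarily identically distributed. For fixed $m$ we prove that the spectral distribution of $W$ converges to the $m$-th power of the circular law if and only if the Lindeberg condition holds. The convergence is then almost sure. If $m$ grows with $n$ and the Lindeberg condition holds uniformly over the factors, the $m$-th roots of the eigenvalues obey the circular law whenever $\log m=O(n)$. This range is optimal. Sufficiency is deduced from a universality principle which allows each factor an arbitrary mean of Frobenius norm $O(\sqrt n)$.
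\end{abstract}

\section{Introduction}
For each $n$ let $m=m_n\ge1$, and let $X^{(\nu)}_{jk}$, $1\le j,k\le n$, $1\le\nu\le m$, be independent complex random variables of variance one. Their laws may depend on $j,k,\nu$ and $n$. Put
$$
X_\nu=n^{-1/2}\big(X^{(\nu)}_{jk}\big)_{j,k=1}^n,\qquad W=X_1\cdots X_m .
$$
The eigenvalues $\lambda_1,\dots,\lambda_n$ of $W$ define the distribution functions
$$
\mathcal F_n(x,y)=\frac1n\#\{k:\re\lambda_k\le x,\ \im\lambda_k\le y\},\qquad F_n=\E\mathcal F_n .
$$
Let $\mu$ be the uniform distribution on the unit disc, and let $G$ be the distribution function of its image under $z\mapsto z^m$. G\"otze and Tikhomirov \cite{GT} proved that $\sup|F_n-G|\to0$ if $m$ is fixed and the entries are centered with uniformly integrable squares. We determine exactly when this conclusion holds. Set
$$
L_n^{(\nu)}(\tau)=\frac1{n^2}\sum_{j,k}\E|X^{(\nu)}_{jk}-\E X^{(\nu)}_{jk}|^2\,
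\mathbb I\{|X^{(\nu)}_{jk}-\E X^{(\nu)}_{jk}|>\tau\sqrt n\}.
$$
The \emph{Lindeberg condition} is
\begin{equation}\label{L}
\max_{\nu\le m}L_n^{(\nu)}(\tau)\to0\quad\text{for every }\tau>0 .
\end{equation}
An event holds \emph{with overwhelming probability} (w.o.p.) if the probability of its complement decays faster than every power of $n$.

\begin{thm}\label{fixed}
Let $m$ be fixed and let the entries be centered. The following are equivalent:
\begin{enumerate}
\item[(i)] condition \eqref{L} holds;
\item[(ii)] $\sup_{x,y}|F_n(x,y)-G(x,y)|\to0$;
\item[(iii)] for every $\eps>0$, w.o.p.\ $\sup_{x,y}|\mathcal F_n(x,y)-G(x,y)|\le\eps$.
\end{enumerate}
\end{thm}

By the Borel--Cantelli lemma, (iii) gives almost sure convergence however the matrices of different sizes are coupled. To let $m$ grow, denote by $\mu_n$ the empirical distribution of the $nm$ zeros of $\det(W-z^mI)$.

\begin{thm}\label{growing}
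Let the entries be centered and let $(m_n)$ be any sequence.
\begin{enumerate}
\item[(a)] If \eqref{L} holds and $\log m_n=O(n)$, then for every bounded continuous $f$ and every $\eps>0$, w.o.p.\ $|\int f\,d\mu_n-\int f\,d\mu|\le\eps$. In particular $\mu_n\to\mu$ weakly almost surely.
\item[(b)] If $\E\mu_n\to\mu$ weakly, then $\frac1m\sum_\nu L_n^{(\nu)}(\tau)\to0$ for every $\tau>0$. Thus \eqref{L} is necessary if $m$ is bounded or if the factors have a common law.
\item[(c)] If $n^{-1}\log m_n$ is unbounded, there are centered entries satisfying \eqref{L} for which $\Pr\{W=0\}\to1$ along a subsequence.
\end{enumerate}
\end{thm}

Part (a) comes from a statement that needs no centering. Assume that, for a constant $H\ge1$,
\begin{equation}\label{H}
\log m\le Hn,\qquad \max_\nu\|\E X_\nu\|_2^2\le Hn,
\end{equation}
where $\|\cdot\|_2$ is the Frobenius norm.

\begin{thm}\label{univ}
Let $(X_\nu)_{\nu\le m}$ and $(\wt X_\nu)_{\nu\le m}$ both satisfy \eqref{L} and \eqref{H}, and suppose that $\max_\nu\rank(\E X_\nu-\E\wt X_\nu)=o(n)$. Then for every bounded continuous $f$ and every $\eps>0$, w.o.p.
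$$
\Big|\int f\,d\mu_n-\E\int f\,d\wt\mu_n\Big|\le\eps .
$$
\end{thm}

\begin{rem}
The conclusion of Theorem \ref{growing}(a) therefore extends to means of rank $o(n)$ satisfying \eqref{H}. This covers products of Bernoulli$(p)$ matrices, each divided by $\sqrt{np(1-p)}$, whenever $p\le1/2$ and $np\to\infty$, however slowly. When $m\to\infty$, the measure $\mu_n$ records in the limit only the numbers $|\lambda_k|^{1/m}$. We make no claim about the arguments of the $\lambda_k$ in that case.
\end{rem}

\subsection{Discussion of results}
For one matrix with i.i.d.\ entries, the circular law and the universality principle are due to Tao and Vu \cite{TV}. The sparse circular law for $np\to\infty$ was proved, in probability, by Rudelson and K.~Tikhomirov \cite{RT}, and again by Sah, Sahasrabudhe and Sawhney \cite{SSS}. Bai and Hu \cite{BH} show that the Lindeberg condition is necessary and sufficient for the almost sure circular law. Theirs is the closest result to Theorem \ref{fixed}, and we do not claim that equivalence for $m=1$.

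For fixed $m\ge2$, O'Rourke and Soshnikov \cite{OS} obtained almost sure convergence for i.i.d.\ entries with more than two moments. See \cite{Bo,ORSV,Ne} for universality, elliptic factors and local laws. Jiang and Qi \cite{JQ} treated complex Gaussian factors for every sequence $m_n$, and Hanin and Jiang \cite{HJ} studied singular values of long non-Gaussian products. Han and Song \cite{HS} prove the circular law for doubly stochastic variance profiles, which include the block cyclic linearization of $W$. Their entries are multiples of copies of one fixed variable satisfying a regularity assumption. Here the laws may be discrete, arbitrarily sparse subject to \eqref{L}, and different from entry to entry.

We use Girko's logarithmic potential. Already in \cite{GT}, condition \eqref{L} suffices for the bulk of the singular values of $W-wI$. The difficulty lies in the small ones: under \eqref{L} every factor may have many zero rows, so the factors cannot be inverted. We show instead that a vector from a prescribed subspace can be recovered from its image, apart from a few coordinates (Section \ref{aux}). In Section \ref{bulk} this is used to cut a long product into blocks of bounded length. In Section \ref{small} it shows that approximate eigenvectors can concentrate only near one small set of coordinates, \emph{which does not depend on $w$}. That set is dealt with by averaging over $w$. Section \ref{proof} completes the proofs.

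Several ideas are borrowed. Spreading kernel vectors by expansion comes from \cite{RT,SSS}, and our form of it resembles the decoding of expander codes \cite{SS}. Lemma \ref{inter} adapts the distance argument of \cite{RV}. Han \cite{Han} compares long transfer products with short ones for band matrices. We also use rows of maximal volume \cite{AB}, Lindeberg replacement \cite{Ch}, Clarkson's sampling argument \cite{Cl} and Bernoulli decompositions \cite{AGKW}.

\medskip
\noindent{\bf Notation.} Except in Section \ref{nec}, we assume \eqref{L} and \eqref{H}, and $n$ is large. We write $s_1(M)\ge s_2(M)\ge\cdots$ for singular values, padded with zeros, and $\sigma_j(M)$ for the $j$-th smallest singular value of a square matrix. The orthogonal projection onto a set $T$ of coordinates, or onto a subspace $T$, is $P_T$. The entries of $X_\nu-\E X_\nu$ are denoted by $x_{il}$. Constants $C_0$ depend only on $H$ and on the number $R$ fixed in Section \ref{small}. Constants $C,c$ may depend on further fixed parameters, but never on $n$ or $m$. Probability bounds are uniform in all parameters that have not been fixed.

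\section{Auxiliary Results}\label{aux}
\subsection{Large singular values}
For $1\le j\le n$ put
$$
\ell_j(M)=1+\frac1j\sum_{i\le j}\log^+s_i(M),\qquad \theta_j=\log^2(en/j).
$$
The sum equals $\max_{0\le i\le j}\log\|\wedge^iM\|$. Together with the identity $M+N=(M\ \ I)\binom IN$, this gives
\begin{equation}\label{sub}
\max\{\ell_j(MN),\ell_j(M+N)\}\le\ell_j(M)+\ell_j(N).
\end{equation}
We also use three elementary facts. The quantity $j\ell_j(M)$ increases with $j$. A change of rank less than $j$ reduces the norm of $M$ to $s_j(M)\le e^{\ell_j(M)}$. If $\|M\|_2^2\le Kn$ with $K\ge1$, then $\ell_j(M)\le1+\frac12\log(eKn/j)$.

\begin{lem}\label{tame}
For any deterministic set $\mathcal N$ of indices, w.o.p.\ $\sum_{\nu\in\mathcal N}\ell_j(X_\nu)\le C_0|\mathcal N|\theta_j$ for all $j$. Moreover $\E\ell_n(X_\nu)^2\le C_0$.
\end{lem}
\begin{proof}
By \eqref{H} and \eqref{sub} we may assume the factors centered. The squared moduli of the $i\times i$ minors of $X_\nu$ have total expectation $\binom ni^2i!\,n^{-i}\le\binom ni$. Hence
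$$
\E e^{2j(\ell_j(X_\nu)-1)}\le\sum_{i=0}^j\binom ni\le e^{j\theta_j}.
$$
The case $j=n$ gives the moment bound. By independence and Markov's inequality, $\sum_{\mathcal N}(\ell_j(X_\nu)-1)$ exceeds $|\mathcal N|\theta_j$ with probability at most $e^{-j\theta_j}\le e^{-\log^2n}$.
\end{proof}

\subsection{Recovery of coordinates}
If $\Lambda$ is a product of distinct factors $X_\nu$, in any order, let $|\Lambda|$ be their number.

\begin{lem}\label{recover}
Fix $0<\delta\le\kappa<1/2$ and $b>0$. Let $U$ be a deterministic matrix with $n$ rows and rank at most $(1-2\kappa)n$. With probability at least $1-e^{-bn}$, for every $T$ with $|T|\le\kappa n$ there are a set $D$ and a matrix $\Phi$ such that
$$
|D|\le\delta n,\qquad P_{D^c}U=\Phi P_{T^c}\Lambda U,\qquad
\ell_j(\Phi)\le C_1|\Lambda|\log\frac{en}{\delta j}\quad(1\le j\le n).
$$
Here $C_1$ depends only on $\kappa,b,H$.
\end{lem}
\begin{proof}
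First let $\Lambda=X_\nu$. Let $u_l$ and $z_i$ be the rows of $U$ and $X_\nu U$, and let $k=\rank U$. For $\eta>0$ put $Q_S=\eta I+\sum_{i\in S}z_i^*z_i$. Take $K=C/(p\sqrt\delta)$ from Lemma \ref{anti}, with $p$ to be chosen, and set
$$
D_\eta=\{l:u_lQ_{T^c}^{-1}u_l^*>2K^2/\kappa\}.
$$

Let $h=\lceil\kappa n/2\rceil$. Among the sets $S\subset T^c$ omitting exactly $h$ elements, choose one maximizing $\det Q_S$. Let $i\in T^c\setminus S$, $S'=S\cup\{i\}$ and $t_a=z_aQ_{S'}^{-1}z_a^*$. Then $\sum_{a\in S'}t_a\le k$ and $\det Q_{S'\setminus\{a\}}=(1-t_a)\det Q_{S'}$. By maximality $t_i$ is the least of the $t_a$, so
\begin{equation}\label{lev}
z_iQ_S^{-1}z_i^*=\frac{t_i}{1-t_i}\le\frac{k}{|S|+1-k}\le\frac2\kappa\qquad(i\in T^c\setminus S).
\end{equation}
If $|D_\eta|>\delta n$, then more than $\delta n$ of the vectors $\sqrt{\kappa/2}\,u_lQ_S^{-1/2}$ have norm at least $K$, because $Q_S\le Q_{T^c}$. For fixed $T$ and $S$, condition on the rows in $S$. By Lemma \ref{anti}, this property and \eqref{lev} hold together with probability at most
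$$
\prod_{i\in T^c\setminus S}p_i\le(pn/h)^h\le(2p/\kappa)^{\kappa n/2}.
$$
There are at most $3^n$ pairs $(T,S)$. For small $p=p(\kappa,b)$, therefore, $|D_\eta|\le\delta n$ for all $T$ with probability at least $1-e^{-bn}$.

The sets $D_\eta$ increase as $\eta\downarrow0$, so the same is true of $D=\bigcup_\eta D_\eta$. For $l\notin D$ we have $|u_lv|^2\le(2K^2/\kappa)\|P_{T^c}X_\nu Uv\|^2$ for all $v$. Thus $P_{D^c}U=\Phi P_{T^c}X_\nu U$ with $\|\Phi\|_2^2\le C(\kappa,b)n/\delta$.

For $\Lambda=X_{\nu_1}\cdots X_{\nu_q}$, apply this conditionally to each $X_{\nu_a}$ and the matrix $X_{\nu_{a+1}}\cdots X_{\nu_q}U$, with $b+H$ in place of $b$. Use the set $D$ of step $a$ as the set $T$ of step $a+1$, multiply the matrices $\Phi$, and apply \eqref{sub}.
\end{proof}

\section{Universality of the Singular Values}\label{bulk}
We take the two families of Theorem \ref{univ} to be independent, and a tilde refers to the second one. Put
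$$
\omega_k(M)=\sum_{i\le k}\log s_i(M),\qquad \omega_k^\eta(M)=\sum_{i\le k}\log\max\{s_i(M),\eta\}.
$$

\subsection{Products of bounded length}
\begin{lem}\label{swap}
Fix $K$ and a smooth monotone $\varphi:[0,\infty)\to[0,1]$, constant near $0$ and near $\infty$. Let $A,B,M$ be deterministic of sizes $k\times n$, $n\times k$, $k\times k$, where $k\le n$ and $\|A\|,\|B\|\le K$. Put $f(X)=\sum_{i\le k}\varphi(s_i(AXB+M))$. Then
$$
\Pr\{|f(X_\nu)-\E f(X_\nu)|\ge t\}\le2e^{-2t^2/n}.
$$
Replacing the $x_{il}$ by independent circular Gaussian variables of variance $1/n$ changes $\E f(X_\nu)$ by $o(n)$, uniformly in $A,B,M,\nu$.
\end{lem}
\begin{proof}
By interlacing, a perturbation of rank one changes $f$ by at most one. McDiarmid's inequality, applied to the rows, gives the first claim.

Let $Z=AXB+M$ and $\mathcal H=\left(\begin{smallmatrix}0&Z\\Z^*&0\end{smallmatrix}\right)$. The even extension of $\varphi-\varphi(\infty)$ is smooth and compactly supported. By Fourier inversion it suffices to treat $F=\Tr e^{\mathrm iu\mathcal H}$, with an error $o(n)(1+|u|)^3$.

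The entry $x=x_{il}$ enters $\mathcal H$ as $xa_ib_l^*+\bar xb_la_i^*$, where $a_i=(Ae_i,0)$ and $b_l=(0,B^*e_l)$. By Duhamel's formula, the second and third derivatives of $F$ in this entry are at most $C(1+|u|)^3$. Replace the entries one at a time by centered Gaussian variables with the same covariance of real and imaginary parts. By Taylor's formula and \eqref{L}, the total error is at most $C(1+|u|)^3$ times
$$
\sum_{i,l}\big(\E\min\{|x_{il}|^2,|x_{il}|^3\}+n^{-3/2}\big)=o(n).
$$

Now interpolate the covariances linearly to the circular ones. Since $\E|x|^2$ stays constant, Gaussian integration by parts leaves only $\partial_x^2F$ and $\partial_{\bar x}^2F$, with coefficients of modulus at most $1/n$. We have
$$
\partial_x^2F=-u^2\int_0^1(b_l^*e^{\mathrm isu\mathcal H}a_i)(b_l^*e^{\mathrm i(1-s)u\mathcal H}a_i)\,ds .
$$
By the Cauchy--Schwarz inequality $\sum_{i,l}|\partial_{x_{il}}^2F|\le u^2K^4n$, and likewise for $\bar x$. So this step costs $O(u^2)$.
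\end{proof}

\begin{cor}\label{compress}
Fix $\gamma\in(0,1)$. Let $U,U'$ be deterministic $n\times k$ isometries and let $M$ be a deterministic $k\times k$ matrix. With probability at least $1-2e^{-\gamma^2n/2}$, at most $\gamma n$ of the $k$ singular values of $U'^*X_\nu U+M$ are less than $\gamma/20$.
\end{cor}
\begin{proof}
Take $\varphi=1$ on $[0,\gamma/20]$ and $\varphi=0$ on $[\gamma/10,\infty)$. In the Gaussian case the matrix is a deterministic shift of a $k\times k$ matrix with independent circular entries of variance $1/n$. We may assume $k>h=\lceil\gamma n/4\rceil$. Delete $h$ rows. The distance from each remaining row to the span of the others has inverse second moment at most $n/h$. The sum of the inverse squared distances equals the sum of the inverse squared singular values \cite[Lemma A.4]{TV}. Hence $\E f\le h+(\gamma/10)^2n^2/h\le\gamma n/3$ in the Gaussian case. Apply Lemma \ref{swap} with $t=\gamma n/2$.
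\end{proof}

\begin{cor}\label{short}
Fix $m_0$ and $\eta,\eps>0$. Let $V$ be a product of at most $m_0$ consecutive factors, and let $w$ lie in a fixed bounded set. Then w.o.p.
$$
\max_{k\le n}|\omega_k^\eta(V-w)-\omega_k^\eta(\wt V-w)|\le\eps n .
$$
\end{cor}
\begin{proof}
Fix $\varphi$ as in Lemma \ref{swap}, and fix $\gamma>0$. Exchange the factors one at a time, conditioning on the others. By Lemma \ref{tame}, w.o.p.\ the products to the left and right of the exchanged factor have bounded norms after changes of rank at most $\gamma n$. Lemma \ref{swap}, interlacing and the assumption on the means show that w.o.p.
\begin{equation}\label{phi}
\Big|\sum_{i\le n}\varphi(s_i(V-w))-\sum_{i\le n}\varphi(s_i(\wt V-w))\Big|\le5m_0\gamma n .
\end{equation}
Let $N(t),\wt N(t)$ count the singular values of the two matrices that exceed $t$. The maximum in question is at most $\int_\eta^\infty|N-\wt N|\,dt/t$. By Lemma \ref{tame}, the range $t>K$ contributes at most $\eps n/2$ for a large constant $K$.

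Fix $\eps'>0$. Applying \eqref{phi} to finitely many $\varphi$ gives $N(te^{\eps'})\le\wt N(t)+5m_0\gamma n$ on $[\eta,K]$, and the same with $N,\wt N$ exchanged. This range thus contributes at most $2\eps'n+10m_0\gamma n\log(K/\eta)$. Take $\eps'$ and $\gamma$ small.
\end{proof}

\subsection{Long products}
Write $W=X_1W'$, with $W'=I$ if $m=1$.

\begin{prop}\label{long}
Fix $\eps>0$ and $\kappa\in(0,1/2)$. There is $m_0$ such that, if $m>m_0$, then w.o.p.
$$
\omega_k(W')\ge\omega_k(\wt W')-\eps nm\qquad\text{for all }k\le(1-2\kappa)n .
$$
\end{prop}
\begin{proof}
It suffices to consider one $k\ge1$. In this proof $C_1$ denotes constants depending only on $\kappa$ and $H$. Let $\gamma$ be small, $h=\lceil\gamma n\rceil$ and $\delta=\gamma^3\le\kappa$. There are then at most $e^{\gamma^2n/4}$ sets of at most $\delta n$ coordinates. For an $n\times k$ matrix $U$ put
$$
\Psi(U)=\min_{|T|\le\delta n}\omega_k(P_{T^c}U).
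$$
If $U$ has independent circular Gaussian entries of variance $1/n$, then $\E\det U^*U\le1$ and
$$
\E\det(U^*P_{T^c}U)^{-1}=\prod_{i=1}^k\frac n{n-|T|-i}\le\kappa^{-n}.
$$
So there is a deterministic $U_0$ with $\omega_k(U_0)\le1$ and $\Psi(U_0)\ge-C_1n$.

Cut $W'$ into blocks of lengths between $m_0$ and $2m_0$, and apply them to $U_0$ successively. Consider one block $\Lambda=VX$, where $X$ is its rightmost factor. Condition on the matrix $U$ to which it is applied, and suppose $\Psi(U)>-\infty$. We use Lemma \ref{recover} with $b=H+1$. Its conclusion holds for all blocks with probability at least $1-e^{-n}$.

Given $T$ with $|T|\le\delta n$, take $D,\Phi$ from that lemma and put
$$
U_D=U(U^*P_{D^c}U)^{-1/2},\qquad Z=P_{T^c}\Lambda U_D .
$$
Then $\omega_k(P_{T^c}\Lambda U)\ge\omega_k(Z)+\Psi(U)$. Since $\Phi Z=P_{D^c}U_D$ is an isometry, $s_{k+1-j}(Z)\ge1/s_j(\Phi)$ for $j\le k$. In particular
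\begin{equation}\label{crude}
\Psi(\Lambda U)\ge\Psi(U)-Cn,
\end{equation}
where $C$ may depend on $\gamma$ and $m_0$. It also follows that the last $\min(k,3h)$ terms of $\omega_k(Z)$ sum to at least $-3h\ell_{3h}(\Phi)\ge-C_1\sqrt\gamma\,n|\Lambda|$. The other singular values of $Z$ are at least a constant $\eta=\eta(\gamma,m_0)\in(0,1)$.

Let the columns of $U'$ be the first $k$ right singular vectors of $V$. Apply Corollary \ref{compress}, conditionally on $V$, to $U'^*XP_{D^c}U_D$, and take a union bound over all possible $D$. Since $Z-VXP_{D^c}U_D$ has rank at most $2h$, w.o.p.\ for all $T$
$$
s_i(Z)\ge(\gamma/20)\max\{s_{i+3h}(V),\eta\}\qquad(i\le k-3h).
$$
By Lemma \ref{tame} and Corollary \ref{short}, w.o.p.\ $3h\ell_{3h}(V)\le C_1\sqrt\gamma\,n|\Lambda|$ and
$$
\omega_k^\eta(V)\ge\omega_k(\wt V)-n\ge\omega_k(\wt\Lambda)-C_1n .
$$
Hence $\omega_k(Z)\ge\omega_k(\wt\Lambda)-C_1\sqrt\gamma\,n|\Lambda|-C_1n\log(20/\gamma)$. Choosing $\gamma$ small and then $m_0$ large, we obtain w.o.p.
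\begin{equation}\label{step}
\Psi(\Lambda U)\ge\Psi(U)+\omega_k(\wt\Lambda)-\eps n|\Lambda|/2 .
\end{equation}

There may be too many blocks for a union bound in \eqref{step}. Let $\xi_\Lambda\ge0$ be the amount by which it fails, with $\xi_\Lambda=0$ if the conclusion of Lemma \ref{recover} has failed at this or an earlier block. By \eqref{crude}, $\xi_\Lambda\le n\ell_n(\wt\Lambda)+Cn$, so $\E\xi_\Lambda^2\le Cn^2$. Since $\xi_\Lambda=0$ w.o.p., $\E\xi_\Lambda$ decays faster than every power of $n$. By Markov's inequality, w.o.p.\ $\sum_\Lambda\xi_\Lambda\le m$. Finally $\sum_\Lambda\omega_k(\wt\Lambda)\ge\omega_k(\wt W')$, so summing over the blocks gives
$$
\omega_k(W')\ge\Psi(W'U_0)-1\ge\omega_k(\wt W')-\eps nm/2-m-C_1n .
$$
This suffices if $m_0$ is large.
\end{proof}

\section{The Small Singular Values of the Matrix $W-wI$}\label{small}
Fix $R>1$. Let $r\in[1/R,R]$, and let $\rho$ be the uniform probability measure on the circle $|w|=r^m$. Put $Y=W-w$.

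\begin{thm}\label{smallsv}
For every $\eps>0$ there is $\gamma>0$ such that w.o.p.
$$
\rho\Big\{w:\sum_{j\le\gamma n}\log^+\frac1{\sigma_j(Y)}>\eps nm\Big\}\le\eps .
$$
\end{thm}

Fix $\delta\in(0,1/9)$. In this section the constants $C,c$ may depend on $\delta$, but not on $\gamma$. Put $\wh W=W'X_1$, so that
\begin{equation}\label{cyc}
(\wh W-w)W'=W'Y,\qquad wI=X_1W'-Y .
\end{equation}
We work on an event $\mathcal G$ of overwhelming probability on which two things hold. The first is Lemma \ref{tame} for the set of all factors. The second is Lemma \ref{recover}, with $\kappa=1/3$ and $b=1$, for $\Lambda\in\{\wh W,W^*\}$ and all $U=P_T$ with $|T|\le n/3$. The adjoint factors satisfy our hypotheses, so $W^*$ is allowed.

Let $\Lambda\in\{W,\wh W,W^*\}$, let $E$ be a subspace, and let $\Lambda_E$ be the compression of $\Lambda$ to $E$. Put $a_j(\Lambda_E,w)=\log^+(1/\sigma_j(\Lambda_E-w))$ for $j\le\dim E$, and $a_j=0$ otherwise. We disregard the finitely many $w$ that are eigenvalues of the compressions we use. If $\mathcal R=(\Lambda_E-w)^{-1}P_E$, then
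\begin{equation}\label{res}
I=\mathcal R(\Lambda-w)+(I-\mathcal R(\Lambda-w))P_{E^\perp}.
\end{equation}
Up to an error of rank less than $j$, we may replace $\mathcal R$ here by a matrix of norm at most $e^{a_j(\Lambda_E,w)}$.

Suppose that a probability measure $\rho'$ on the circle satisfies
\begin{equation}\label{pot}
\sup_{\lambda\in\C}\int\log\frac{|w|}{|w-\lambda|}\,d\rho'(w)\le C_0,
\end{equation}
as $\rho$ does. We have $\sum_ja_j=-\log|\det(\Lambda_E-w)|+\sum_j\log^+s_j(\Lambda_E-w)$ and $k\theta_k\le C_0\sqrt{nk}$. So on $\mathcal G$, for every $E$ that does not depend on $w$,
\begin{equation}\label{avg}
\int\sum_ja_j(\Lambda_E,w)\,d\rho'(w)\le C_0m\sqrt{n\dim E}.
\end{equation}
This inequality is deterministic, so $E$ may depend on the matrices.

\subsection{Spreading of approximate eigenvectors}
\begin{lem}\label{peel}
On $\mathcal G$, for $\Lambda\in\{\wh W,W^*\}$ there is a set $B$, independent of $w$, with $|B|\le2\delta n$ and the following property. For every $T$ with $|T|\le\delta n$ and every integer $t\ge1$,
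\begin{equation}\label{peeling}
P_{B^c}=P_{T_t}+\Pi(w)P_{T^c}+\Pi'(w)(\Lambda-w).
\end{equation}
Here $|T_t|<2^{-t}n$, the matrices $\Pi,\Pi'$ are polynomials in $w$ of degree at most $t$, and $\ell_j(\Pi),\ell_j(\Pi')\le Ctm\theta_j$ on the circle for all $j$.
\end{lem}
\begin{proof}
For $|S|\le n/3$, let $D(S),\Phi_S$ be given by Lemma \ref{recover} with $U=P_S$ and $T=S$. We claim that some $B$ with $|B|\le2\delta n$ has this property: for every $T\subset B^c$ with $|T|\le\delta n$, there is $S\supset B\cup T$ with $|S|\le n/3$ and $|D(S)\cap T|\le|T|/2$.

If not, start from the empty set and repeatedly adjoin a set $T$ violating the property, until the union $S$ has more than $2\delta n$ elements. Then $|S|\le3\delta n<n/3$. So $D(S)$ contains more than half of each adjoined set, contrary to $|D(S)|\le\delta n$.

Given such $T,S$, put $T_1=T\cap D(S)$ and $\Theta=P_T\Phi_SP_{S^c}$. Since $P_{S^c}P_S=0$, we have $P_{T\setminus T_1}=\Theta(\Lambda-w)P_S$. Therefore
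$$
P_{(B\cup T_1)^c}=\big(I-\Theta(\Lambda-w)P_{S^c}\big)P_{(B\cup T)^c}+\Theta(\Lambda-w).
$$
Iterate this $t$ times, starting with $T\setminus B$, and use \eqref{sub}.
\end{proof}

Let $B$ and $B'$ be the sets obtained for $\wh W$ and $W^*$, identified with coordinate subspaces. For a large constant $C$ define $\alpha_J=\alpha_J(w)$ by
$$
\log\frac1{\alpha_J}=2a_{\lceil J/4\rceil}(\wh W_B,w)+2a_{\lceil J/4\rceil}((W^*)_{B'},\bar w)+Cm\theta_J^2 .
$$
By \eqref{avg}, for $0<\gamma\le1$,
\begin{equation}\label{alpha}
\int\sum_{J\le\gamma n}\log\frac1{\alpha_J}\,d\rho\le(C_0\sqrt\delta+C\sqrt\gamma)\,nm .
\end{equation}
Call $w$ \emph{admissible} if $\sigma_1(Y)$ and all the $\alpha_J$ are at least $\exp(-mn^{1.01})$. By \eqref{alpha} and by \eqref{avg} with $E=\C^n$, the other points have measure $o(1)$.

\begin{lem}\label{spread}
On $\mathcal G$, if $|T|\le\delta n$, every subspace of dimension at least $J$ contains unit vectors $u,v$ with
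$$
\|P_{T^c}u\|+\|Y^*u\|\ge\alpha_J,\qquad \|P_{T^c}W'v\|+\|Yv\|\ge\alpha_J .
$$
\end{lem}
\begin{proof}
Let $j=\lceil J/4\rceil$ and $t=1+\lceil\log_2(n/j)\rceil$, so that $|T_t|<j$. Insert \eqref{peeling} into \eqref{res}, with $\Lambda=\wh W$ and $E=B$, and truncate $\mathcal R$. Up to an error of rank at most $2(j-1)$,
$$
I=N_1P_{T^c}+N_2(\wh W-w),\qquad \ell_j(N_1),\ell_j(N_2)\le2a_j(\wh W_B,w)+Cm\theta_j^2 .
$$
Multiply on the right by $W'$ and use \eqref{cyc}. Up to an error with the same rank bound,
$$
I=w^{-1}X_1N_1\,P_{T^c}W'+w^{-1}(X_1N_2W'-I)\,Y .
$$
After removing the $j-1$ largest singular values from each of the two coefficients, both have norm at most $1/\alpha_J$. The total error has rank at most $4(j-1)<J$. Take $v$ in its kernel. The vector $u$ is obtained in the same way from the first identity, written for $W^*$ and $\bar w$.
\end{proof}

\subsection{Intermediate singular values}
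\begin{lem}\label{inter}
For each $w$ on the circle, w.o.p.\ the following holds. If $\mathcal G$ occurs and $w$ is admissible, then
$$
\sigma_{3j}(Y)\ge c\,e^{-2m}\alpha_j^2\,j/n\qquad(\log^2n\le j\le n/3).
$$
\end{lem}
\begin{proof}
Take $K$ from Lemma \ref{anti} with $p=\delta/e$. For a deterministic $\alpha\in(0,1]$ put $\beta^2=j\alpha^2/(4n)$ and $s=\beta^2/(2K)\le\alpha/2$. We show that
\begin{equation}\label{event}
\Pr\{\mathcal G,\ \alpha_j\ge\alpha,\ \sigma_{3j}(Y)\le s\}\le e^{-j}.
\end{equation}
A union bound over $j$ and over $\alpha=e^{-am}$, $1\le a\le n^2$, then proves the lemma.

On the event in \eqref{event}, let $L,L'$ be the left and right singular subspaces for the $3j$ smallest singular values. Let $L_0\subset L$ have dimension at least $2j$, and let $|T|\le\delta n$. Repeated use of Lemma \ref{spread} gives $j$ orthonormal vectors $u\in L_0$ with $\|P_{T^c}u\|\ge\alpha/2$. So $\|P_{T^c}P_{L_0}\|_2^2\ge n\beta^2$. As $T$ is arbitrary, $\|P_{L_0}e_i\|\ge\beta$ for more than $\delta n$ indices $i$. Likewise $\|e_l^*W'P_{L'}\|\ge\beta$ for more than $\delta n$ indices $l$.

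Consequently there are at least $(\delta n)^j$ sequences $i_1,\dots,i_j$ of distinct indices with the following property: for each $a$, some unit $u\in L$ vanishes at $i_1,\dots,i_{a-1}$ and has $|u_{i_a}|\ge\beta$.

Let $y_i$ be the rows of $Y$, let $Y_a$ be $Y$ without the rows $i_1,\dots,i_a$, and put $Q_a=Y_a^*Y_a+s^2I$. From $\|u^*Y\|\le s$ we get $\beta|y_{i_a}v|\le s\|v\|+\|Y_av\|$ for all $v$. Also $Q_a^{-1}\ge P_{L'}/(2s^2)$. Hence, for each $a$,
$$
\tfrac\beta{\sqrt2}\|y_{i_a}Q_a^{-1/2}\|\le1,\qquad
\tfrac\beta{\sqrt2}\|e_l^*W'Q_a^{-1/2}\|\ge K\ \text{ for at least $\delta n$ indices }l .
$$
Given $W'$, this event does not involve the rows $i_1,\dots,i_{a-1}$ of $X_1$, and $Q_a$ does not involve the row $i_a$. Integrate over the rows $i_1,i_2,\dots$ in this order. By Lemma \ref{anti}, a fixed sequence satisfies all $j$ events with probability at most $\prod_ap_{i_a}$. The expected number of such sequences is thus at most $(pn)^j$, and Markov's inequality gives \eqref{event}.
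\end{proof}

\subsection{The smallest singular values}
For bounded $j$ the bound \eqref{event} is too weak. We gain probability by using the constraints imposed on one row by a whole arc of values of $w$.

\begin{lem}\label{least}
W.o.p.\ there are functions $b_j(w)\ge0$ with $\int\sum_jb_j\,d\rho\le C_0\sqrt\delta\,nm$ such that, outside a set of $\rho$-measure $o(1)$,
$$
\log^+\frac1{\sigma_j(Y)}\le b_j(w)+\log\frac1{\alpha_j}+3mn^{0.95}\qquad(j\le4\log^2n).
$$
\end{lem}
\begin{proof}
\emph{Step 1: pivotal rows.} Let $\mathcal S=\{\exp(-amn^{0.95}):1\le a\le n^{0.1}\}$, with $a$ an integer. For $s,\beta\in\mathcal S$, call the row $i$ \emph{pivotal} at $w$ if
\begin{equation}\label{piv}
s^2[(YY^*+s^2I)^{-1}]_{ii}\ge\beta^2 .
\end{equation}
Put $Q=Y^*Y+s^2I$ and $Q^{(i)}=Q-y_i^*y_i$. By Schur's formula, the left side of \eqref{piv} equals $(1+y_i(Q^{(i)})^{-1}y_i^*)^{-1}$.

Let $q=\lceil\log n\rceil$ and divide the circle into $qn^3$ equal arcs. After clearing the denominator, \eqref{piv} is a sign condition on a trigonometric polynomial of degree at most $n$ in $\arg w$. So on all but $O(n^{2.2})$ arcs, none of the conditions \eqref{piv} changes its truth value. Call such arcs \emph{stable}.

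\emph{Step 2: approximation of low rank.} For an arc $\mathcal I$ and $s,\beta\in\mathcal S$, define seminorms on row vectors by
$$
|x|_i=\tfrac\beta2\sup_{w\in\mathcal I}\|xW'(Q^{(i)})^{-1/2}\|,\qquad
|x|_*=\tfrac\beta2\sup_{w\in\mathcal I}\|xW'Q^{-1/2}\|\le|x|_i .
$$
Condition on $W'$ and on the rows of $X_1$ other than the $i$-th. The values of the $i$-th row that make it pivotal throughout $\mathcal I$ form a set of $|\cdot|_i$-diameter at most one.

We use the sets $T(\cdot)$ and the marks of Lemma \ref{marks}. There are fewer than $n^5$ choices of $(i,\mathcal I,s,\beta)$. So, except with probability $O(n^{5-N/8})$, every row that is pivotal throughout an arc has fewer than $N$ marks in $T(|\cdot|_i)$. It then has fewer than $N$ marks in the subset $T=T(|\cdot|_*)$, which does not depend on $i$. Now use Lemma \ref{marks}(b)(i). Since $N$ is arbitrary, w.o.p.\ we have $|T|<\delta n$ whenever at least $\delta n$ rows are pivotal throughout $\mathcal I$.

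For each such triple $(\mathcal I,s,\beta)$, Lemma \ref{marks}(a) gives a matrix $\Gamma$ of rank at most $\sqrt n\log^2n$ such that
\begin{equation}\label{capture}
\|(P_{T^c}-\Gamma)W'v\|\le n^4s/\beta\qquad\text{if }w\in\mathcal I,\ \|v\|=1,\ \|Yv\|\le s .
\end{equation}
Apply Lemma \ref{peel} to $\wh W$ and this $T$ with $t=\lceil\log_2n\rceil$, so that $T_t=\emptyset$. The ranges of $\Pi(w)\Gamma$, for all $w$, span a space of dimension at most $(t+1)\sqrt n\log^2n$.

\emph{Step 3: averaging.} Group the arcs into orbits under rotation by $2\pi/q$. For one orbit, let $E$ be the sum of the coordinate space $B$ and all the spaces just constructed for its $q$ arcs. Then
$$
\dim E\le2\delta n+O(n^{0.7}\log^4n)\le3\delta n .
$$
On this orbit put $b_j(w)=a_j(\wh W_E,w)$, and let $\rho'$ be the normalized restriction of $\rho$. Under $\rho'$, the point $(w/|w|)^q$ is uniform on an arc of length $2\pi n^{-3}$. Hence
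$$
\int\log\frac{|w|}{|w-\lambda|}\,d\rho'=\frac1q\int\log\frac{|w|^q}{|w^q-\lambda^q|}\,d\rho'\le\frac{3\log n+C_0}q .
$$
So \eqref{pot} holds. Averaging \eqref{avg} over the orbits gives the stated bound for $\sum_jb_j$.

\emph{Step 4: conclusion.} Let $w$ be admissible and lie in a stable arc $\mathcal I$. We may assume $\sigma_j(Y)\le1$. Let $s$ be the least element of $\mathcal S\cup\{1\}$ with $s\ge\sigma_j(Y)$, and let $\beta$ be the largest element of $\mathcal S$ with $\beta\le\alpha_j/\sqrt{8n}$. Each rounding changes the logarithm by at most $mn^{0.95}$. If $s>\alpha_j/2$, we are done.

Otherwise let $L,L'$ be the left and right singular subspaces for the $j$ smallest singular values. By Lemma \ref{spread}, $\|P_Le_i\|^2\ge\alpha_j^2/(4n)$ for more than $\delta n$ indices $i$. These rows are pivotal at $w$, and hence throughout $\mathcal I$. By \eqref{cyc}, \eqref{peeling} and \eqref{capture}, every unit $v\in L'$ satisfies
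$$
\|P_{E^\perp}W'v\|+\|(\wh W-w)W'v\|\le e^{Cm\log^3n}s/\beta .
$$
Apply \eqref{res} to $W'v$, with $\mathcal R$ truncated, choosing $v$ so that the error of rank less than $j$ vanishes. Using \eqref{cyc} once more, we get
$$
1\le|w|^{-1}(\|X_1\|\,\|W'v\|+s)\le e^{b_j(w)+Cm\log^3n}s/\beta .
$$
Taking logarithms proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smallsv}]
By Fubini's theorem and Markov's inequality, w.o.p.\ the conclusion of Lemma \ref{inter} holds outside a set of measure $1/n$. Combine it with Lemma \ref{least}. Outside a set of measure $o(1)$,
$$
\sum_{j\le\gamma n}\log^+\frac1{\sigma_j(Y)}\le7\sum_{j\le\gamma n}\log\frac1{\alpha_j}+\sum_jb_j+(C\sqrt\gamma+o(1))nm .
$$
By \eqref{alpha}, the right side has integral at most $(C_0\sqrt\delta+C\sqrt\gamma+o(1))nm$. Choose first $\delta$ and then $\gamma$ so that this is less than $\eps^2nm/2$, and apply Markov's inequality.
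\end{proof}

\section{Proof of the Main Theorems}\label{proof}
\subsection{Sufficiency}
\begin{proof}[Proof of Theorem \ref{univ}]
We first show that for every $\eps\in(0,1/4)$, uniformly in $r\in[1/R,R]$, w.o.p.
\begin{equation}\label{goal}
\rho\big\{w:\big|\log|\det(W-w)|-\log|\det(\wt W-w)|\big|>C_0\eps nm\big\}\le3\eps .
\end{equation}
Take $\gamma\le\eps^2$ for which Theorem \ref{smallsv} holds for both families, and discard the two exceptional sets of $w$. An estimate that holds w.o.p.\ for each $w$ also holds w.o.p.\ outside a set of measure $1/n$, by Fubini's theorem. We use this without further comment.

\emph{Large $m$.} Put $h=\lceil\gamma n/4\rceil$ and $\eta=\gamma/80$. By Lemma \ref{tame}, w.o.p.\ $s_h(X_1)\le K$ for a constant $K\ge1$. Let $\zeta=\eta/(2K(1+K))$. Condition on $W'$ and take a singular value decomposition $W'=U_1\diag(\Sigma_1,\Sigma_2)U_2^*$, where $\Sigma_1$ contains the singular values that are at least $\zeta|w|$. Put $X=U_2^*X_1U_1$ and $\Delta=\diag(\Sigma_1,wI)$. Then $U_2^*YU_2=Z\Delta$, where
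$$
Z=\begin{pmatrix}X_{11}-w\Sigma_1^{-1}&0\\0&I\end{pmatrix}
\begin{pmatrix}I&0\\X_{21}&-I\end{pmatrix}
+X\begin{pmatrix}0&0\\0&\Sigma_2/w\end{pmatrix}.
$$
By Corollary \ref{compress}, w.o.p.\ the first matrix has at most $h$ singular values below $\eta$. The second is its own inverse, so it has at most $h$ below $1/(1+K)$. The last term has at most $h$ above $\zeta K$. Hence $Z$ has at most $3h$ singular values below $\eta/(2+2K)$, and
$$
\omega_{n-3h}(Y)\ge\log|\det\Delta|-3h\ell_{3h}(\Delta)-Cn\ge\log|\det\Delta|-C_0\eps nm-Cn .
$$
The remaining $3h\le\gamma n$ singular values of $Y$ contribute at least $-\eps nm$. In the other direction, $\log|\det Z|\le n\ell_n(Z)\le Cn$. Since $\log|\det\Delta|=\omega_n^{|w|}(W')+O(n)$, we obtain
\begin{equation}\label{close}
\big|\log|\det(W-w)|-\omega_n^{|w|}(W')\big|\le C_0\eps nm+Cn .
\end{equation}

Next,
$$
\omega_n^{|w|}(W')=\max_{0\le k\le n}\{\omega_k(W')+(n-k)\log|w|\}.
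$$
Restricting to $k\le(1-2\eps)n$ changes this by at most $C_0\eps nm$, because $\log s_i(W')\le C_0m$ for $i\ge n/2$. Apply Proposition \ref{long} in both directions, and \eqref{close} to both families. This proves \eqref{goal} for all $m$ above a constant $m_1$.

\emph{The case $m\le m_1$.} For the remaining $w$ we have $\sigma_{\lfloor\gamma n\rfloor}(Y)\ge\eta':=e^{-2\eps m_1/\gamma}$. Therefore $0\le\omega_n^{\eta'}(Y)-\log|\det Y|\le\eps nm$, and the same holds for $\wt Y$. Corollary \ref{short} gives \eqref{goal}.

\emph{Passage to the measures.} Let
$$
u_n(z)=\int\log|z-z'|\,d\mu_n(z')=\frac1{nm}\log|\det(W-z^m)| .
$$
By Weyl's inequality and Lemma \ref{tame}, w.o.p.\ $\int\log^+|z|\,d\mu_n\le\ell_n(W)/m\le C(H)$. On this event the $\mu_n$ are tight and the $u_n$ are bounded in $L^2$ of any fixed disc. The same holds for $\wt\mu_n$ and $\wt u_n$.

Integrate \eqref{goal} over $r$, taking $R$ large and then $\eps$ small. Together with the $L^2$ bound, this shows that on any fixed disc $\|u_n-\wt u_n\|_{L^1}$ is w.o.p.\ less than any prescribed positive number. For $f\in C_c^\infty$ we have
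$$
\int f\,d(\mu_n-\wt\mu_n)=\frac1{2\pi}\int(u_n-\wt u_n)\,\nabla^2f\,dx\,dy .
$$
By tightness and approximation, for every bounded continuous $f$ and every $\eps>0$, w.o.p.\ $|\int f\,d(\mu_n-\wt\mu_n)|\le\eps$.

Finally, if $|\int f\,d\mu_n-\E\int f\,d\wt\mu_n|>2\eps$, then the last inequality fails with conditional probability at least $\eps/(2\|f\|_\infty)$, given the first family. This proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growing}(a)]
Let the $\wt X_\nu$ have centered circular Gaussian entries. Jiang and Qi \cite[Theorem 2]{JQ} proved that, for every sequence $m_n$, the empirical distribution of the numbers $|\wt\lambda_k|^{2/m}$ converges almost surely to the uniform distribution on $[0,1]$. Since $\E\wt\mu_n$ is rotation invariant, $\E\wt\mu_n\to\mu$. Apply Theorem \ref{univ}.
\end{proof}

\subsection{Necessity}\label{nec}
\begin{proof}[Proof of Theorem \ref{growing}(b)]
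Fix $\tau>0$ and $r\in(0,1)$. Consider one factor $X=X_\nu$, with rows $x_i$. Put $L_i=\sum_l\E|x_{il}|^2\mathbb I\{|x_{il}|>\tau\}$, whose average over $i$ is $L=L_n^{(\nu)}(\tau)$. Below, $c\in(0,1)$ depends only on $\tau$.

For $u\in[1,2]$ we have $\E e^{-u|x_{il}|^2}\ge1-u/n+c\,\E|x_{il}|^2\mathbb I\{|x_{il}|>\tau\}$. Hence $\E e^{-u\|x_i\|^2}\ge(1-u/n)^n(1+cL_i)$. The integrand in the next formula is nonnegative by Jensen's inequality, so
\begin{equation}\label{gap}
\log(1+r)-\E\log(\|x_i\|^2+r)=\int_0^\infty\big(\E e^{-u\|x_i\|^2}-e^{-u}\big)e^{-ur}\frac{du}u\ge cL_i-O(1/n).
\end{equation}

Let $S$ consist of the $h$ indices with the largest $L_i$, and let $n'=n-h$. Write $X[J]$ for the submatrix with rows in $J$, and expand
$$
\det(XX^*+r^2I)=\sum_Jr^{2(n-|J|)}\det(X[J]X[J]^*).
$$
Let $a=|S\setminus J|$ and $b=|S^c\setminus J|$. The expected squared distance from a row to a fixed subspace of dimension $k$ is $(n-k)/n$. By this and Hadamard's inequality, the expectation of $\det(X[J]X[J]^*)$, given $X[S]$, is at most $\prod_{i\in S\cap J}\|x_i\|^2$ times
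$$
\frac{(n'+a)!}{(a+b)!\,n^{n'-b}}\le\frac{n'!}{n^{n'}}\,\frac{n^{a+b}}{(a+b)!}\le\frac{n'!}{n^{n'}}\,e^{rn}r^{-a-b}.
$$
Summation over $J$ gives
$$
\E\big[\det(XX^*+r^2I)\mid X[S]\big]\le\frac{n'!}{n^{n'}}\,e^{rn}(1+r)^{n'}\prod_{i\in S}(\|x_i\|^2+r).
$$
Put $\kappa=h/n$. Jensen's inequality, Stirling's formula and \eqref{gap} give, uniformly in $\nu$,
$$
\frac1n\E\log\det(XX^*+r^2I)\le-1+\kappa^2+2r-c\kappa L+o(1).
$$
With $h=\lfloor cLn/2\rfloor$ the right side is $-1+2r-c^2L^2/4+o(1)$.

Order the eigenvalues by decreasing modulus. Since $|\lambda_1\cdots\lambda_k|\le\prod_\nu\|\wedge^kX_\nu\|$ for all $k$,
$$
2\int\log\max\{|z|,r\}\,d\mu_n\le\frac1{nm}\sum_\nu\log\det(X_\nu X_\nu^*+r^2I).
$$
The integrand is continuous and bounded below. So if $\E\mu_n\to\mu$, the expectation of the left side has lower limit at least $r^2-1$. It follows that $\limsup\frac1m\sum_\nu L_n^{(\nu)}(\tau)^2\le8r/c^2$. Let $r\to0$.
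\end{proof}

\begin{proof}[Proof of Theorem \ref{growing}(c)]
Choose $d_n\to\infty$ with $d_n\le n/2$ and with $4nd_n\le\log m_n$ along a subsequence. Let each $X^{(\nu)}_{jk}$ take the values $\pm\sqrt{n/d_n}$ with probability $d_n/(2n)$ each, and vanish otherwise. Then \eqref{L} holds. Along the subsequence, $\Pr\{X_\nu=0\}\ge e^{-2nd_n}\ge m^{-1/2}$, so $\Pr\{W\ne0\}\le e^{-\sqrt m}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
The spectral distribution of $W$ is the image of $\mu_n$ under $z\mapsto z^m$. As $G$ is continuous, finitely many bounded continuous test functions control $\sup|\mathcal F_n-G|$ up to $\eps$. So (i) implies (iii) by Theorem \ref{growing}(a). Clearly (iii) implies (ii). Finally, (ii) gives $\E\mu_n\to\mu$, which implies (i) by Theorem \ref{growing}(b).
\end{proof}

\section{Appendix}
Choose $\tau_n\to0$ with $\tau_n\ge n^{-1/2}$ and $\max_\nu L_n^{(\nu)}(\tau_n)\to0$. For a centered entry $x$, let $x^s$ be the difference of two independent copies. Call the entry \emph{regular} if
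\begin{equation}\label{reg}
\E|x^s|^2\,\mathbb I\{|x^s|\le2\tau_n\}\ge1/n .
\end{equation}
If $\E|x|^2\mathbb I\{|x|>\tau_n\}\le1/(10n)$, then restricting both copies to $|x|\le\tau_n$ shows that the left side is at least $2(0.9^2-0.01)/n$. So each factor has $o(n^2)$ irregular entries, uniformly in $\nu$.

Our first lemma is a vector form of the Kolmogorov--Rogozin inequality, proved by Esseen's method.

\begin{lem}\label{anti}
Fix $\delta,p\in(0,1)$ and let $K=C/(p\sqrt\delta)$, with $C$ a large absolute constant. For each factor there are numbers $p_i$ with $\sum_ip_i\le pn$ such that
$$
\Pr\Big\{\Big\|v_0+\sum_{l=1}^nx_{il}v_l\Big\|\le1\Big\}\le p_i
$$
for all deterministic complex vectors $v_0,\dots,v_n$ with $\|v_l\|\ge K$ for at least $\delta n$ indices $l\ge1$.
\end{lem}
\begin{proof}
Put $p_i=1$ for the $o(n)$ rows having more than $\delta n/2$ irregular entries. In any other row, select $2N$ regular entries with $\|v_l\|\ge K$, where $N=\lfloor\delta n/4\rfloor$. Let $\phi_l(t)=\E e^{2\mathrm i\re(tx_{il})}$. For a standard complex Gaussian vector $g$ we have $e^{-\|v\|^2}=\E e^{2\mathrm i\re\langle v,g\rangle}$. By this and H\"older's inequality, the probability is at most
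$$
e\,\max_l\E|\phi_l(\|v_l\|\zeta)|^{2N},
$$
where $\zeta$ is standard complex Gaussian and $l$ ranges over the selected indices.

The expectation equals $\E\exp(-\|v_l\|^2|Z|^2)$, where $Z$ is a sum of $N$ independent copies of $x_{il}^s$. So we may replace $\|v_l\|$ by $K$. By \eqref{reg}, there is $\xi$ of modulus one such that, for $|t|\le1/(4\tau_n)$,
$$
1-|\phi_l(t)|^2\ge\E(\re tx_{il}^s)^2\,\mathbb I\{|x_{il}^s|\le2\tau_n\}\ge(\re\xi t)^2/(2n).
$$
The probability is therefore at most $e(1+NK^2/(2n))^{-1/2}+o(1)\le p/2$. Put $p_i=p/2$ for these rows.
\end{proof}

Now let $|\cdot|$ be a seminorm on row vectors, with coordinate vectors $e_l$. For a set $S$ of indices, let $d_l(S)$ be the distance in this seminorm from $e_l$ to the span of $\{e_k:k\in S\setminus\{l\}\}$. Let $\mathbf S$ be an auxiliary random set containing each index independently with probability $n^{-1/2}$. Define
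$$
T(|\cdot|)=\big\{l:\Pr\{d_l(\mathbf S)>n^3\}\ge1/2\big\}.
$$

\begin{lem}\label{marks}
{\rm(a)} The set $T=T(|\cdot|)$ increases with the seminorm. There is a matrix $\Gamma$ of rank at most $\sqrt n\log^2n$ such that every row of $P_{T^c}-\Gamma$ has seminorm at most $n^3$.

{\rm(b)} Fix $\delta>0$ and an integer $N\ge1$. On an extended probability space one can mark some entries of $X_1$, the pairs (entry, mark) being independent of each other and of the other factors, so that the following hold.
\begin{enumerate}
\item[(i)] W.o.p., for every set $T$ with $|T|\ge\delta n$, fewer than $\delta n$ rows have less than $N$ marks in the columns $T$.
\item[(ii)] For any deterministic seminorm and any Borel set $\Omega$ of diameter at most one in it, the probability that a given row lies in $\Omega$ and has at least $N$ marks in $T(|\cdot|)$ is at most $Cn^{-N/8}$.
\end{enumerate}
\end{lem}
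\begin{proof}
(a) Monotonicity is clear. Let $S$ be the union of $\lceil2\log_2n\rceil$ independent copies of $\mathbf S$. With positive probability $|S|\le\sqrt n\log^2n$ and $d_l(S)\le n^3$ for all $l\notin T$. For $l\notin T$, let the $l$-th row of $\Gamma$ be a best approximation to $e_l$ supported in $S$. Let the other rows vanish.

(b) \emph{Construction of the marks.} Let $d$ be a large constant. We represent each entry as $x'+\epsilon\Delta$, where $\epsilon$ is Bernoulli with mean $d/n$ and independent of $(x',\Delta)$. To do so, write the law of the entry as $(1-d/n)\pi_0+(d/n)\pi_1$, and let $x'$ and $x'+\Delta$ be independent with laws $\pi_0$ and $\pi_1$.

For a regular entry we can arrange that $\Pr\{|\Delta|\ge1/n\}\ge1/2$. If no disc of radius $1/n$ has probability at least $1/2$, take $\pi_0=\pi_1$. Otherwise take such a disc, and let $p$ be the probability of the complement of the concentric disc of radius $2/n$. By \eqref{reg}, $1/n\le16/n^2+8p\tau_n^2$, so $p\ge d/n$. Let $\pi_1$ be the law conditioned on this complement. Then $\pi_0$ still gives mass at least $1/2$ to the smaller disc, as required. For an irregular entry take $\pi_0=\pi_1$. Mark an entry if $\epsilon=1$ and $|\Delta|\ge1/n$.

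\emph{Proof of (i).} The number of marks in a given $\lceil\delta n\rceil\times\lceil\delta n\rceil$ submatrix is a sum of independent indicators with mean at least $d\delta^2n/3$. It is at most $Nn$ with probability at most $\exp(Nn-d\delta^2n/6)$. There are at most $4^n$ submatrices, so (i) holds for large $d$.

\emph{Proof of (ii).} Write $T=T(|\cdot|)$. We first show that, for every subspace $F$,
\begin{equation}\label{generic}
\#\{l\in T:\operatorname{dist}(e_l,F)\le n\}\le2\sqrt n\dim F .
\end{equation}
Let $Z$ be the set on the left and let $k=\dim F$. For $l\in Z$ choose $f_l\in F$ with $|e_l-f_l|\le n$. Among the $f_l$ with $l\in Z\cap\mathbf S$, choose a basis of their span with maximal volume. By Cramer's rule, the others are combinations of this basis with coefficients of modulus at most one. So $d_l(\mathbf S)\le(k+1)n\le n^3$ for all but $k$ indices $l\in Z\cap\mathbf S$. Since $d_l(\mathbf S)$ is independent of the event $l\in\mathbf S$, taking expectations gives $|Z|n^{-1/2}/2\le k$. This is \eqref{generic}.

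In the given row, condition on all $x'_l,\Delta_l$, and on the $\epsilon_l$ outside $T'=\{l\in T:|\Delta_l|\ge1/n\}$. For $l\in T'$ write $\epsilon_l=\epsilon_l'\epsilon_l''$, with independent Bernoulli factors of means $n^{-7/8}$ and $dn^{-1/8}$. Put $S'=\{l\in T':\epsilon'_l=1\}$. Call $l\in T'$ \emph{exposed} if $e_l$ is within distance $n$ of the span of $\{e_k:k\in S',\ k<l\}$.

W.o.p.\ $|S'|\le2n^{1/8}$, and then at most $4n^{5/8}$ indices are exposed, by \eqref{generic}. Whether $l$ is exposed is determined by the $\epsilon'_k$ with $k<l$. So the probability that $S'$ contains $N$ of the first $4n^{5/8}$ exposed indices is at most $(4n^{-1/4})^N$.

It remains to consider a fixed $S'$ containing fewer than $N$ exposed indices. Suppose two different values of $(\epsilon''_l)_{l\in S'}$ both put the row in $\Omega$. The last index at which they differ is exposed, because $\Omega$ has diameter at most one and $|\Delta_l|\ge1/n$. Hence at most $2^N$ values put the row in $\Omega$. A value giving at least $N$ marks in $T$ has probability at most $(dn^{-1/8})^N$. This proves (ii).
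\end{proof}

\end{document}
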